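\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bW}{\mathbf W}
\newcommand{\bS}{\mathbf S}
\newcommand{\bl}{\mathbf l}

\begin{document}

\title{\bf The Rate $\ve^{3/2}$ in the Hydrodynamic Limit of the Boltzmann Equation to a Contact Discontinuity of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Boltzmann equation for hard spheres and cut-off hard potentials near a contact discontinuity of the Euler equations of any strength. For each small Knudsen number $\ve$ we construct a global nonnegative solution. Up to a Gaussian layer of width $\sqrt{\ve(1+t)}$, it differs from the discontinuous Maxwellian by $O(\ve^{3/2})$, uniformly in time. The term of order $\ve^{3/2}$ is an explicit sound wave emitted by the layer, proportional to a constant $K$ of the collision kernel. If $K\ne0$, no solution with a Navier--Stokes layer of this width converges faster. We prove that $K\ne0$ for Maxwell molecules and, for each angular kernel, for all but finitely many hard potentials. A wider layer gives the rate $\ve^3|\ln\ve|^3$ at any fixed distance from the discontinuity.
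\end{abstract}

\section{Introduction}

This paper concerns the Boltzmann equation with slab symmetry,
\begin{equation}\label{B}
f_t+\xi_1f_x=\frac1\ve Q(f,f),\qquad (x,t,\xi)\in\mathbb R\times\mathbb R^+\times\mathbb R^3,
\end{equation}
where $\ve>0$ is the Knudsen number and
\[
Q(f,g)=\frac12\int_{\mathbb R^3}\!\int_{S^2_+}\big(f(\xi')g(\xi_*')+f(\xi_*')g(\xi')-f(\xi)g(\xi_*)-f(\xi_*)g(\xi)\big)|\xi-\xi_*|^\gamma b(\hat\theta)\,d\Omega\,d\xi_* .
\]
Here $\xi'=\xi-[(\xi-\xi_*)\cdot\Omega]\Omega$, $\xi_*'=\xi+\xi_*-\xi'$, and $\hat\theta$ is the angle between $\xi-\xi_*$ and $\Omega$. We assume
\[
0\le\gamma\le1,\qquad b\ge0,\qquad 0<\|b\|_{L^1(S^2_+)}<\infty .
\]
This covers hard spheres, cut-off hard potentials and cut-off Maxwell molecules ($\gamma=0$).

As $\ve\to0$, $f$ formally becomes a local Maxwellian whose density, velocity and temperature solve the compressible Euler equations. We set the gas constant equal to $1$. A contact discontinuity at rest is the Euler solution
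\begin{equation}\label{CD}
(\rho,u,\theta)=(\rho_\pm,0,\theta_\pm)\quad\text{for }\pm x>0,\qquad \rho_-\theta_-=\rho_+\theta_+=p,\qquad\rho_-\ne\rho_+ .
\end{equation}

For smooth Euler flows the limit was justified by Nishida \cite{Ni} and Caflisch \cite{Ca}. Yu \cite{Yu} treated shocks, and Xin--Zeng \cite{XZ} treated rarefaction waves. For \eqref{CD} with $|\theta_+-\theta_-|$ small, Huang, Wang and Yang \cite{HWY} constructed global solutions whose distance to the discontinuous Maxwellian is at most $C\ve^{1/4}+Ce^{-c_0x^2/(\ve(1+t))}$. Weak composite Riemann solutions were later reached in \cite{HWWY} and, in $L^2$, by Choe--Kang--Kim \cite{CKK}. A refined profile for a weak thermal layer was built in \cite{HWWY2}. In the related problem of large time behavior, the rate $t^{-1/4}$ of \cite{HXY} has been raised to $t^{-1/2}$ for weak waves of the Navier--Stokes \cite{LWX} and Landau \cite{DHLX} equations; after scaling this corresponds to $\ve^{1/2}$. For the Navier--Stokes equations, strong contact discontinuities were treated on finite time intervals by Ma \cite{Ma}.

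Our purpose is to find the true order of the error in the theorem of \cite{HWY}, without any smallness of the jump. The answer comes from the following mechanism. The layer carries an excess energy of order $\ve^{3/2}(1+t)^{-1/2}$, to which the thermal stress of the Burnett approximation \cite{KGF} contributes. This energy decreases as the layer spreads, and it can only leave as sound. The amplitude of the sound is of order $\ve^{3/2}$.

We first build an approximate solution that contains this sound wave. We then prove its stability by the anti-derivative method of \cite{HXY,HWY}. Three devices replace the smallness of the jump.
\begin{itemize}
\item The velocity weight is the local Maxwellian plus $t^{-1}$ times a hotter global one. It does the work of Caflisch's splitting \cite{Ca} in a single norm.
\item The entropy mode inherits the $H^{-1}$ contraction of the nonlinear diffusion equation.
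\item The acoustic modes are controlled by monotone weights, as transversal fields are in \cite{Go,LX}.
\end{itemize}
We also use a compensating functional of Kawashima's type \cite{Ka} and a good unknown in the sense of Alinhac \cite{Al}.

We close this section with the micro-macro decomposition \cite{LYY}, taken here around the Maxwellians of pressure $p$ at rest:
\[
M=M_{[\rho]}=\rho(2\pi\theta)^{-3/2}e^{-|\xi|^2/(2\theta)},\qquad\theta=p/\rho .
\]
Write $\av h=\int h\,d\xi$ and $\psi=(1,\xi_1,\frac12|\xi|^2)$. Let $\bP_0$ be the orthogonal projection of $L^2(M^{-1}d\xi)$ onto the span of $M,\xi M,|\xi|^2M$, and put $h^\perp=\bP_1h=h-\bP_0h$. If $h$ is even in $\xi_2$ and in $\xi_3$, then $\bP_0h$ is determined by $\av{\psi h}$. The linearized operator $L=2Q(M,\cdot)=-\nu+\mathcal K$ is self-adjoint and vanishes on the range of $\bP_0$. Moreover $\nu\sim(1+|\xi|)^\gamma$ and \cite{Gr}
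\begin{equation}\label{coer}
-\av{hLh/M}\ge c_0\av{\nu (h^\perp)^2/M}.
\end{equation}
If $b\le C\cos\hat\theta$, Grad's bound for the symmetric kernel $k$ of $M^{-1/2}\mathcal KM^{1/2}$ reads
\[
|k|\le C\big(|\xi-\xi_*|+|\xi-\xi_*|^{-1}\big)\exp\Big(-\frac{|\xi-\xi_*|^2}{8\theta}-\frac{(|\xi|^2-|\xi_*|^2)^2}{8\theta|\xi-\xi_*|^2}\Big).
\]
For $0\le a<1/(4\theta)$ and $k_a=|k|\,e^{a||\xi|^2-|\xi_*|^2|}$ it gives (see \cite[Lemma 3]{Gu})
\begin{equation}\label{Grad}
\int k_a\,d\xi_*\le\frac C{1+|\xi|},\qquad\int k_a^2\,d\xi_*\le C .
\end{equation}
A general $b$ is approximated in $L^1$ by $b_n=\min(b,n\cos\hat\theta)$. Throughout, $C$, $c_0>0$ and the constants in $\lesssim$ and $O(\cdot)$ depend on $p,\rho_\pm$, the kernel and the temperature $\theta_*$ fixed below. They never depend on $\ve$ or on the starting time.

\section{Main result}

We first construct the contact wave and the constant $K$. Let $\mathcal Y$ be the class of functions $h(\rho,\xi)$, smooth in $\rho$, with $\pa_\rho^nh=O(M^s)$ for all $n\ge0$ and $s<1$, locally uniformly in $\rho>0$.

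\begin{lemma}\label{Y}
$\mathcal Y$ is stable under multiplication by polynomials in $\xi$ and under $Q$, $\bP_0$ and $L^{-1}\bP_1$.
\end{lemma}

\begin{proof}
Fix $\rho$ and $\frac1{4\theta}<\beta<\frac1{2\theta}$. Let $X_\beta$ have the norm $\sup e^{\beta|\xi|^2}|h|$. By conservation of energy, $(1+|\xi|)^{-\gamma}Q$ is a bilinear map on $X_\beta$ of norm at most $C\|b\|_{L^1}$.

Split $\nu^{-1}\mathcal K$ into the contribution of $b-b_n$, that of $b_n$ on $|\xi|>N$, and the rest. Take $n$ and then $N$ large. By \eqref{Grad} and the usual $L^2$ bound for $Q$ (see \eqref{tri}), the first two parts together have norm below $\frac12$, both on $X_\beta$ and on $L^2(\nu M^{-1})$. The third part and $\bP_0$ map $L^2(\nu M^{-1})$ into $X_\beta$. By \eqref{coer}, $\nu^{-1}(L-\bP_0)$ is invertible on $L^2(\nu M^{-1})$, and a Neumann series now shows that it is invertible on $X_\beta$. This operator is smooth in $\rho$ for fixed $\beta$, hence so is its inverse. Since $\beta$ may be taken close to $1/(2\theta)$, the lemma follows.
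\end{proof}

Functions $\varphi\in M^{-1}\mathcal Y$ grow more slowly than any Gaussian. So, for every $\epsilon>0$,
\begin{equation}\label{weak}
|\av{\varphi Q(h_1,h_2)}|\le C_\epsilon\av{e^{\epsilon|\xi|^2}|h_1|}\av{e^{\epsilon|\xi|^2}|h_2|}.
\end{equation}

Let $c=\sqrt{5\theta/3}$ be the sound speed, $c_\pm=c(\rho_\pm)$, $\lambda_0=0$ and $\lambda_\pm=\pm c$. Put
\[
e_0=\pa_\rho M=\frac1\rho\Big(\frac52-\frac{|\xi|^2}{2\theta}\Big)M,\qquad e_\pm=\Big(\frac{|\xi|^2}{3\theta}\pm\frac{c\xi_1}\theta\Big)M .
\]
These functions are orthogonal in $L^2(M^{-1})$, and
\[
\bP_0(\xi_1e_j)=\lambda_je_j,\qquad\av{\psi e_0}=(1,0,0),\qquad\av{\psi e_\pm}=(\rho,\pm c\rho,\tfrac52p).
\]
The $\lambda_j$ are distinct. We can therefore add to $L^{-1}[(\xi_1-\lambda_j)e_j]$ a unique combination of the other two $e_k$ to obtain $g_j\in\mathcal Y$ with
\begin{equation}\label{g}
Lg_j=(\xi_1-\lambda_j)e_j,\qquad\bP_0[(\xi_1-\lambda_j)g_j]=-d_je_j .
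\end{equation}
With $n_j=\av{e_j^2/M}$, set $\ell_j=e_j/(n_jM)=\bl_j(\rho)\cdot\psi$ and $\varphi_j=g_j/(n_jM)$. Then $d_j=-\av{\varphi_jLg_j}>0$, and
\begin{equation}\label{dual}
\av{\varphi_jLh}=\av{(\xi_1-\lambda_j)\ell_jh},\qquad\av{(\xi_1-\lambda_j)\varphi_je_k}=-d_j\delta_{jk}.
\end{equation}
Write $D(\rho)=d_0$, the thermal diffusivity. By isotropy, $g_0$ is $\xi_1$ times a radial function, and
\begin{equation}\label{g0}
\av{\psi g_0}=(0,-D,0),\qquad\av{\xi_1\psi g_0}=(-D,0,0).
\end{equation}

The contact wave is governed by
\begin{equation}\label{diff}
\rho_t=(D(\rho)\rho_x)_x .
\end{equation}
For any $\rho_\pm>0$, this equation has a monotone self-similar solution $\hat\rho(x/\sqrt t)$ with $\hat\rho(\pm\infty)=\rho_\pm$ \cite{DP}. The profile equation shows that $D(\hat\rho)\hat\rho'$ is a constant multiple of
\[
\omega(\eta)=\exp\Big(-\int_0^\eta\frac{z\,dz}{2D(\hat\rho(z))}\Big)\le e^{-c_0\eta^2}.
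\]
Finally, let $B=\xi_1^2-\frac13|\xi|^2$ and $\varphi_B=M^{-1}L^{-1}(BM)$, and define
\begin{equation}\label{K}
K=\frac{3\rho}{2D^2}\Big(-DD'+\av{\xi_1g_0\,\pa_\rho\varphi_B}+\av{\varphi_BQ(g_0,g_0)}\Big),\qquad
\mathsf a=\frac{K}{5p(c_-+c_+)}\int\frac{D(\hat\rho)^2\hat\rho'^2}{\hat\rho}\,d\eta .
\end{equation}
Rescaling $\xi$ by $\sqrt\theta$ shows that $D$ is a constant times $\rho^{-1}\theta^{1-\gamma/2}$, and that $K$ depends only on $\gamma$ and $b$.

Fix any $\theta_*>\max\theta_\pm$. Put $M_*=e^{-|\xi|^2/(2\theta_*)}$, $|h|_*^2=\av{h^2/M_*}$, and $\bar M=M_{[\rho_\pm]}$ for $\pm x>0$. In the theorems below, the parameter $t_0$ fixes the initial width $\sqrt{\ve t_0}$ of the layer. The choice in \cite{HWY} is $t_0=1$.

\begin{theorem}\label{main}
Let \eqref{CD} be a contact discontinuity of any strength. There is $T_0$ such that, whenever $t_0/\ve\ge T_0$, equation \eqref{B} has a global solution $f^\ve\ge0$ satisfying
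\begin{equation}\label{upper}
|f^\ve-\bar M|_*(x,t)\le C\Big(\frac\ve{t_0}\Big)^{3/2}+Ce^{-\frac{c_0x^2}{\ve(t_0+t)}}\qquad\text{for all }x\ne0,\ t\ge0 .
\end{equation}
It is unique for its initial value in the class of Theorem \ref{stab}. For every $A>0$, $t\le At_0$ and $0<\pm x\le c_\pm t$,
\begin{equation}\label{sound}
\Big|f^\ve-\bar M-\mathsf a\Big(\frac{\ve}{t_0+t-|x|/c_\pm}\Big)^{3/2}e_\pm(\rho_\pm)\Big|_*\le C_A\Big(\frac\ve{t_0}\Big)^{7/4}+Ce^{-\frac{c_0x^2}{\ve(t_0+t)}} .
\end{equation}
In particular, $t_0=1$ gives the rate $\ve^{3/2}$. The choice $t_0=\ve^{-1}|\ln\ve|^{-2}$ gives
\begin{equation}\label{cube}
\sup_{|x|\ge h,\ 0\le t\le t_0}|f^\ve-\bar M|_*\le C_h\,\ve^3|\ln\ve|^3\qquad\text{for every }h>0 .
\end{equation}
\end{theorem}

The next theorem shows that the sound cannot be removed by another choice of initial data or of layer profile.

\begin{theorem}\label{lower}
Assume $K\ne0$. Let $\varrho(y,\tau)$, $0\le\tau\le1$, be any smooth positive solution of \eqref{diff} with limits $\rho_\pm$, such that $\varrho_y$ is a Schwartz function of $y$ uniformly in $\tau$. There is $\delta>0$ with the following property. Let $\delta^{-1}\sqrt{\ve t_0}\le h\le\delta t_0$ and $\rho=\varrho(x/\sqrt{\ve t_0},t/t_0)$. Every distributional solution $f$ of \eqref{B} in $\{|x|<2h,\ 0<t<t_0\}$ with
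\begin{equation}\label{NS}
\int_0^{t_0}\!\!\int_{|x|<2h}\big|f-M_{[\rho]}-\ve\rho_xg_0\big|_*^2\,dx\,dt\le\delta\,\ve^{3/2}t_0^{1/2}
\end{equation}
satisfies
\[
\frac1{ht_0}\int_0^{t_0}\!\!\int_{h<|x|<2h}|f-\bar M|_*\,dx\,dt\ge\delta\Big(\frac\ve{t_0}\Big)^{3/2}.
\]
\end{theorem}

\begin{proposition}\label{Kne0}
If $\gamma=0$, then $K=2$ for every $b$. For fixed $b$, $K$ vanishes for at most finitely many $\gamma\in[0,1]$.
\end{proposition}

\noindent{\bf Remark.} The term $\ve\rho_xg_0$ is the first Chapman--Enskog correction, and its own squared norm is of order $\ve^{3/2}t_0^{1/2}$. So \eqref{NS} says that the layer has the Navier--Stokes structure up to a small relative error. For large $t_0/\ve$ it holds for $f^\ve$, and for all solutions of Theorem \ref{stab} with $E(T)/\sqrt T$ small. In this class, when $K\neq0$, the exponent $3/2$ in \eqref{upper} is optimal, and so is the exponent $3$ in \eqref{cube}.

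\medskip
\noindent{\bf Remark.} Two points are left open. We do not prove the lower bound without \eqref{NS}. Nor do we prove that $K\ne0$ for hard spheres. In that case, in the notation of \cite{CC}, $K=\frac54-\Pr+(\varpi_3-\varpi_5)\Pr^2$, and the usual approximate values $\Pr\approx0.66$, $\varpi_3\approx2.4$, $\varpi_5\approx0.2$ give $K\approx1.5$. This is only numerical evidence. Theorem \ref{main} holds for every kernel, whatever the value of $K$.

\section{Reformulated system}

Set $T=t_0/\ve$ and $F(x,t)=f(\ve x,\ve t-t_0)$. Then \eqref{B} becomes
\[
\cN(F):=\cT F-Q(F,F)=0,\qquad\cT=\pa_t+\xi_1\pa_x,\qquad t\ge T,
\]
and $T$ is large. In Sections 3--5, $\eta=x/\sqrt t$, every function of $\rho$ is evaluated at $\rho=\hat\rho(\eta)$, and all functions are even in $\xi_2$ and in $\xi_3$.

\subsection{The approximate solution}

Let $F_1=M+\rho_xg_0$. By \eqref{g},
\begin{equation}\label{N1}
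\cN(F_1)=N_2+\pa_t(\rho_xg_0),\qquad N_2=\rho_te_0+\xi_1\pa_x(\rho_xg_0)-\rho_x^2Q(g_0,g_0).
\end{equation}
By \eqref{g0} and \eqref{diff}, $N_2$ is microscopic. It is also even in $\xi_1$. Put $\sigma=\av{\varphi_BN_2}=\av{\xi_1^2L^{-1}N_2}$. Since $\av{\varphi_Be_0}=0$, integration by parts gives
\begin{equation}\label{excess}
\frac32\int(D\rho_t-\sigma)\,dx=K\int\frac{D^2\rho_x^2}\rho\,dx .
\end{equation}
Both \eqref{N1} and \eqref{excess} hold for any solution of \eqref{diff} with rapidly decreasing derivatives.

Fix a smooth $\chi_+(\eta)$, equal to $0$ for $\eta\le-1$ and to $1$ for $\eta\ge1$, and let $\chi_-(\eta)=\chi_+(-\eta)$. Put
\[
\mu(t)=T^{-1}(T^2+t)^{-3/4}.
\]

\begin{proposition}\label{app}
For large $T$ there is a function
\[
F^a=F_1+G+\Sigma,\qquad\Sigma=\sum_\pm\chi_\pm(\phi_\pm e_\pm+\phi_{\pm x}g_\pm),
\]
defined for $t\ge T$, with the following properties. For every $s<1$, $n\ge0$ and $1\le m\le\infty$,
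\begin{gather}
G,\ G_x=O(t^{-3/4}\omega^{1/2}M^s),\qquad\|\pa_x^n\phi_\pm\|_{L^m}\lesssim T^{-1/2}(T^2+t)^{-(n+1-1/m)/2},\label{G}\\
\phi_\pm=\mathsf a\,(t-|x|/c_\pm)^{-3/2}+O_A(T^{-7/4})\qquad\text{if }t\le AT,\ \ 0\le\pm x\le c_\pm(t-T).\label{phi}
\end{gather}
The residual $S=-\cN(F^a)$ satisfies $\av{\psi S}=\bS_x$ for some $\bS(x,t)$, and
\begin{equation}\label{S}
\|\bS\|_{L^2_x}+\|S/\sqrt M\|_{L^2_{x,\xi}}+\|S_x/\sqrt M\|_{L^2_{x,\xi}}\lesssim\mu(t).
\end{equation}
\end{proposition}

Let $\mathcal S$ be the set of smooth $a(\eta)$ with $a^{(n)}=O(\omega^s)$ for all $n$ and all $s<1$. It contains $\hat\rho'$ and the decaying primitive of each of its members of mean zero. Let $\cG_k$, the terms of order $k$, be the span of the functions
\[
t^{-k/2}(\ln t)^l\,a(\eta)\,h(\rho,\xi),\qquad l\ge0,\quad a\in\mathcal S,\quad h\in\mathcal Y .
\]
Scalar terms of order $k$ are defined in the same way, with $h=1$. The operators $\pa_x$ and $\pa_t$ raise the order by $1$ and $2$, and $Q$ adds orders.

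\begin{lemma}\label{ode}
For every scalar term $n$ of order $k+1$ there is a scalar term $v$ of order $k-1$ with $v_t-(Dv)_{xx}=n$.
\end{lemma}

\begin{proof}
Put $v=t^{-(k-1)/2}\omega^{1/2}D^{-1}Z(\eta,\tau)$ with $\tau=\ln t$. The equation becomes $Z_\tau-\mathcal AZ=\tilde n$, where
\[
\mathcal A=D(\pa_\eta^2-U),\qquad U=\frac{\eta^2}{16D^2}+O(1),
\]
and $\tilde n$ is a polynomial in $\tau$ with coefficients in $\omega^{-1/2}\mathcal S$. The operator $\mathcal A$ is self-adjoint in $L^2(d\eta/D)$ and has compact resolvent.

For $\frac12<s<1$ and large $|\eta|$ we have $(U-\pa_\eta^2)\omega^{s-1/2}\ge\omega^{s-1/2}$. Hence, if $Z$ is in the domain of $\mathcal A$ and $\mathcal AZ\in\omega^{-1/2}\mathcal S$, the maximum principle gives $Z=O(\omega^{s-1/2})$. The equation then gives $Z\in\omega^{-1/2}\mathcal S$.

On $\ker\mathcal A$ we integrate in $\tau$. On its orthogonal complement we take the finite sum $Z=-\sum_{i\ge0}\mathcal A^{-i-1}\pa_\tau^i\tilde n$.
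\end{proof}

\begin{proof}[Proof of Proposition \ref{app}]
{\it Step 1: sound waves.} Let $\alpha_\pm(t)$ be finite linear combinations of $t^{-k/2}(\ln t)^l$, $k\ge3$, with $l=0$ when $k=3$. Let $\alpha_\pm^T(t)=\zeta(t/T)\alpha_\pm(t)$, where $\zeta$ is smooth, vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. With $\bar d_\pm=d_\pm(\rho_\pm)$, define
\begin{equation}\label{heat}
\phi_\pm(x,t)=\frac1{\sqrt{4\pi}}\int e^{-z^2/4}\,\alpha_\pm^T\Big(t\mp\frac{x-z\sqrt{\bar d_\pm t}}{c_\pm}\Big)dz .
\end{equation}
This solves $\phi_t\pm c_\pm\phi_x=\bar d_\pm\phi_{xx}$. We have $\|\pa^n\alpha^T_\pm\|_{L^m}\lesssim T^{-3/2-n+1/m}$, which gives the bound on $\phi_\pm$ in \eqref{G} for $t\le T^2$. For $t\ge T^2$ it follows from $\|\alpha_\pm^T\|_{L^1}\lesssim T^{-1/2}$ and the heat kernel bounds.

Using \eqref{g} and the equation for $\phi_\pm$, we compute
\begin{equation}\label{Sig}
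(\cT-L)\Sigma-Q(\Sigma,\Sigma)=\mathcal O+\sum_\pm\phi_\pm\cT(\chi_\pm e_\pm)+\cdots,
\end{equation}
where
\[
\mathcal O=\sum_\pm\Big\{\chi_\pm\phi_{\pm xx}\bP_1[(\xi_1-\lambda_\pm)g_\pm]+\pa_x(\bar d_\pm\chi_\pm\phi_{\pm xx}g_\pm)\Big\}-Q(\Sigma,\Sigma).
\]
The dots stand for products of $\phi_{\pm x}$ or $\phi_{\pm xx}$ with terms of order at least $0$. Here we used that $\chi_\pm(\lambda_\pm\mp c_\pm)$ and $\chi_\pm(d_\pm-\bar d_\pm)$ belong to $\mathcal S$. The moments $\av{\psi\mathcal O}$ form an $x$-derivative. By \eqref{G}, $\mathcal O$ satisfies \eqref{S}, because
\[
\|\phi_{\pm xx}\|_{H^2}+\|\phi_\pm\|_{W^{2,4}}^2\lesssim\mu .
\]

Now let $F$ be the sum of $M$, of $\Sigma$, and of finitely many terms of positive order. Then $\cR=\cN(F)-\mathcal O$ is a finite sum of members of the $\cG_j$, some of them multiplied by a factor $\pa_x^n\phi_\pm$. For $|\eta|,|z|\le t^{1/4}$ the cut-off in \eqref{heat} equals $1$, and we expand $\alpha_\pm$ around $t$ by Taylor's formula. The remaining $(\eta,z)$ contribute $O(e^{-c_0\sqrt t})$, because of the Gaussian factors. Thus $\cR$ has an asymptotic expansion
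\[
\cR\sim\sum_j\cR_j,\qquad\cR_j\in\cG_j,
\]
whose terms do not depend on $T$. The remainder after the $j$th term, and its $x$-derivative, are $O(t^{-j/2}\omega^{1/2}M^{3/4})$ uniformly in $T\le t$. In this expansion the leading part of $\phi_\pm$ is $\alpha_\pm(t)$, and each $x$-derivative of $\phi_\pm$ gains two orders.

\smallskip
{\it Step 2: induction.} Call $F$ {\it $k$-accurate} if $\cR_j=0$ for $j\le k$ and $\av{\psi\cR_{k+1}}=0$. We start, with $\alpha_\pm=0$, from
\[
F_2=F_1+L^{-1}N_2+\frac{D\rho_t-\sigma}{2p}\Big(\frac{|\xi|^2}\theta-3\Big)M .
\]
By \eqref{g0} and $(D\rho_x)_t=(D\rho_t)_x$,
\begin{equation}\label{F2}
\av{\psi\cN(F_2)}=\big(0,0,\tfrac32\pa_t(D\rho_t-\sigma)\big).
\end{equation}
This has order $4$, so $F_2$ is $2$-accurate.

Let $F$ be $(k-1)$-accurate, $k\ge3$, with $F-F_1-\Sigma$ of order at least $2$. We correct it in four moves. At each stage $\mathbf n=(n_1,n_2,n_3)$ denotes the current value of $\av{\psi\cR_{k+1}}$.

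(i) Add $L^{-1}\cR_k$. This removes $\cR_k$ and does not change $\int\mathbf n\,dx$.

(ii) Add $\tilde\alpha_\pm\in t^{-k/2}\mathbb R[\ln t]$ to the amplitudes. By \eqref{Sig}, $\cR$ changes only at orders at least $k+1$, and $\mathbf n$ changes by $\sum_\pm\tilde\alpha_\pm\pa_x(\chi_\pm\lambda_\pm\av{\psi e_\pm})$. So $\int n_2\,dx$ and $\int n_3\,dx$ change by
\[
\tfrac53p(\tilde\alpha_+-\tilde\alpha_-)\qquad\text{and}\qquad\tfrac52p(c_+\tilde\alpha_++c_-\tilde\alpha_-).
\]
We choose $\tilde\alpha_\pm$ so that both integrals vanish. For $k=3$, \eqref{F2} and \eqref{excess} give $\tilde\alpha_+=\tilde\alpha_-=\mathsf a\,t^{-3/2}$.

(iii) Add $\beta_+e_++\beta_-e_-$, with scalar $\beta_\pm$ of order $k$. Again only orders at least $k+1$ change, and $(n_2,n_3)$ changes by
\[
\pa_x\big(\tfrac53p(\beta_++\beta_-),\ \tfrac52pc(\beta_+-\beta_-)\big).
\]
By (ii), we can make $n_2=n_3=0$.

(iv) Add $V=ve_0+\pa_x(vg_0)$, with scalar $v$ of order $k-1$. The identity $\xi_1\pa_xM=L(\rho_xg_0)$ holds for every function $\rho$. Its linearization in $\rho$ is
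\[
\xi_1\pa_x(ve_0)=L\pa_x(vg_0)+2Q(ve_0,\rho_xg_0).
\]
Together with $Le_0=0$ and $2k-2\ge k+1$, this shows that $\cR$ changes only at orders at least $k+1$. By \eqref{g0}, $\mathbf n$ changes by $(v_t-(Dv)_{xx},0,0)$. Lemma \ref{ode} lets us make $n_1=0$.

The new $F$ is $k$-accurate. We stop at $k=8$, where $\cR$ and $\cR_x$ are $O(t^{-4}\omega^{1/2}M^{3/4})$.

\smallskip
{\it Step 3: conservation.} Let $\mathbf N(t)=\int\av{\psi\cR}dx=O(t^{-7/2})$. Add to $F$ the macroscopic function with moments $(\pa_x\chi_+)\int_t^\infty\mathbf N(\tau)d\tau=O(t^{-3})$, and call the result $F^a$. Then $\cN(F^a)-\mathcal O$ and its $x$-derivative are $O(t^{-7/2}\omega^{1/2}M^{3/4})$. Its moments now have integral zero, so their primitive is $O(t^{-3}\omega^{1/2})$. Since $t^{-11/4}\lesssim\mu(t)$ for $t\ge T$, \eqref{S} follows.

The bound on $G$ holds because $G$ consists of this last corrector and of terms of order at least $2$. Finally, \eqref{phi} follows from \eqref{heat}, the bound $\|\pa\alpha_\pm^T\|_{L^\infty}\lesssim T^{-5/2}$, and $\alpha_\pm=\mathsf a t^{-3/2}+O(t^{-7/4})$.
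\end{proof}

\subsection{The perturbation}

Write $F=F^a+R$ and $r=\av{\psi R}$. Then
\begin{equation}\label{R}
\cT R=LR+\Gamma+S,\qquad\Gamma=2Q(F^a-M,R)+Q(R,R).
\end{equation}
Suppose that $r=\bW_x$ at $t=T$, with $\bW(T)\in L^2$. This relation persists if we define the anti-derivative $\bW=(\bW_1,\bW_2,\bW_3)$ by
\begin{equation}\label{W}
\bW_t+\av{\xi_1\psi R}=\bS .
\end{equation}
We use the weight
\[
\cM=M+t^{-1}M_* .
\]
In the rest of Section 3 and in Sections 4--5, for functions of $\xi$ we write
\[
(h_1,h_2)=\av{h_1h_2/\cM},\qquad|h|^2=(h,h),\qquad|h|_\nu^2=((1+|\xi|)^\gamma h,h).
\]
The corresponding $L^2_x$ norms are $\|\cdot\|$ and $\|\cdot\|_\nu$. Note that $|h|_*\lesssim|h|\le\av{h^2/M}^{1/2}$. The energy is
\[
E(t)=\|\bW\|^2+t\|R\|^2+t\|R_x\|^2 .
\]

\begin{theorem}\label{stab}
There are $\delta_1,T_1>0$ such that the following holds. If $T\ge T_1$, $F(T)\ge0$ and $E(T)\le\delta_1\sqrt T$, then $\cN(F)=0$ has a unique global solution with
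\[
R\in C\big([T,\infty);H^1_xL^2_\xi(M_*^{-1})\big)\cap L^2_{\rm loc}\big([T,\infty);H^1_xL^2_\xi(\nu M_*^{-1})\big).
\]
It is nonnegative, and
\begin{equation}\label{E}
E(t)\lesssim(t/T)^{1/4}E(T)+t^2\mu(t)^2 .
\end{equation}
\end{theorem}

\section{A priori estimate}

In this section we assume
\begin{equation}\label{apriori}
E(t)\le\delta\sqrt t .
\end{equation}
We write $o(1)$ for a coefficient that can be made arbitrarily small by taking $\delta$ small and $T$ large. The first lemma shows that $\cM$ behaves like $M$ in the energy estimates.

\begin{lemma}\label{weight}
For large $t$, with $[h]=|h^\perp|_\nu+t^{-1/2}|h|$,
\begin{align}
|(Q(h_1,h_2),h)|&\lesssim(|h_1|_\nu|h_2|+|h_1||h_2|_\nu)\,[h],\label{a}\\
(h_1,h)&=\av{h_1\bP_0h/M}+O(|h_1|\,[h]),\label{d}\\
(Lh,h)&\le-c_0|h^\perp|_\nu^2+Ct^{-1}|h|^2,\label{b}\\
\cT\cM,\ \cM_x&=O(t^{-1/4}\cM).\label{c}
\end{align}
\end{lemma}

\begin{proof}
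Since $M\lesssim M_*$, conservation of energy gives $\cM(\xi')\cM(\xi_*')\lesssim\cM(\xi)M_*(\xi_*)$, uniformly in $t$. The Cauchy inequality and the change of variables $(\xi,\xi_*)\to(\xi',\xi_*')$ then give
\begin{equation}\label{tri}
|(Q(h_1,h_2),h)|\lesssim\|b\|_{L^1}(|h_1|_\nu|h_2|+|h_1||h_2|_\nu)|h|_\nu .
\end{equation}
The same bound holds for the gain and loss terms separately, and with the weights $M$ or $M_*$. The function $\bP_0h/M$ is a collision invariant, and
\[
h-\cM\,\bP_0h/M=h^\perp-t^{-1}M_*\bP_0h/M
\]
has $|\cdot|_\nu$ norm $O([h])$. This proves \eqref{a} and \eqref{d}.

Put $q=M/\cM$. Then $1/q=1+C(\rho)t^{-1}e^{2a|\xi|^2}$ with $a=\frac1{4\theta}-\frac1{4\theta_*}>0$. Hence $q(1+|\xi|)^3\lesssim(\ln t)^{3/2}$, which gives \eqref{c}.

For \eqref{b}, let $h$ first be microscopic, and put $u=h/\sqrt\cM$ and $\tilde h=\sqrt q\,h$. For the kernel $b_n$,
\[
(Lh,h)-\av{\tilde hL\tilde h/M}=\iint k(\xi,\xi_*)\Big(\sqrt{q(\xi)/q(\xi_*)}-1\Big)u(\xi)u(\xi_*)\,d\xi\,d\xi_* .
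\]
The kernel on the right is bounded by $2k_a$, and $a<1/(4\theta)$. By \eqref{Grad} and Schur's test, the region $\max(|\xi|,|\xi_*|)>N$ contributes at most $C_nN^{-1/2}|h|^2$. On its complement $q\to1$ uniformly as $t\to\infty$. By \eqref{tri}, the kernel $b-b_n$ contributes at most $C\|b-b_n\|_{L^1}|h|^2_\nu$. So for every $b$ the left side is $o(1)|h|_\nu^2$. Moreover
\[
\av{\psi\tilde h}=\av{\psi(\sqrt q-1)h}=O(t^{-1/2}|h|).
\]
Thus \eqref{coer} gives $(Lh,h)\le-c_0|h|_\nu^2$. For general $h$, apply this to $h^\perp$ and use \eqref{a} for $(Lh^\perp,\bP_0h)$.
\end{proof}

Define
\[
a_j=\av{\ell_jR},\qquad z_j=\av{\varphi_jR},\qquad W_j=\bl_j\cdot\bW,\qquad W_{\rm ac}=|W_+|+|W_-| .
\]
Then $\bP_0R=\sum a_je_j$. Explicitly, $W_0=\bW_1-\frac2{5\theta}\bW_3$ and $W_\pm=\frac{\bW_3}{5p}\pm\frac{\bW_2}{2c\rho}$. Therefore
\begin{equation}\label{dl}
\pa_\rho\bl_0\cdot\bW=-(W_++W_-),\qquad\pa_\rho\bl_\pm\cdot\bW=\mp\frac{W_+-W_-}{4\rho},\qquad\pa_xW_j=a_j+O(t^{-1/2}\omega W_{\rm ac}).
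\end{equation}
The dissipation functionals are
\[
\cD_0=\|r\|^2+t^{-1/2}\int\omega^{1/2}W_{\rm ac}^2\,dx,\qquad\cD_1=\|R^\perp\|_\nu^2+\|R_x\|_\nu^2 .
\]
Note that $\|R\|_\nu^2\lesssim\cD_0+\cD_1$. By \eqref{c}, \eqref{apriori} and the Sobolev inequality,
\begin{equation}\label{sup}
\sup_x|R|^2\lesssim E/t\le\delta t^{-1/2},\qquad\|\bW\|_{L^\infty}^2\lesssim\|\bW\|\|r\|\lesssim\delta .
\end{equation}
By \eqref{G}, $F^a-F_1$ and its $x$-derivative are $O(T^{-1/4}t^{-1/2}M^{3/4})$.

\subsection{Lower order estimate}

By \eqref{dual} and \eqref{R},
\[
\av{\xi_1\ell_jR}=\lambda_ja_j+\av{\varphi_j(\cT R-\Gamma-S)},\qquad\av{\xi_1\varphi_jR}=\lambda_jz_j-d_ja_j+y_j,
\]
where $y_j=\av{(\xi_1-\lambda_j)\varphi_jR^\perp}$. Inserting this into \eqref{W}, we find that $u_j=W_j+z_j$ satisfies
\begin{equation}\label{u}
\pa_tu_j+\lambda_j\pa_xu_j=\pa_x(d_ja_j-y_j)+H_j,
\end{equation}
with
\[
H_j=\av{R\,\cT\varphi_j}+\av{\varphi_j(\Gamma+S)}-z_j\pa_x\lambda_j+\bl_j\cdot\bS+(\pa_t\bl_j+\lambda_j\pa_x\bl_j)\cdot\bW .
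\]
Put
\[
\Upsilon=T^{-1/4}t^{-1/2}|R|+t^{-1/2}|R^\perp|+|R|^2+|S|+|\bS| .
\]
By \eqref{weak} and \eqref{dl},
\begin{align}
H_\pm&=-\frac{c\rho_x}{4\rho}(u_+-u_-)+O\big(t^{-1/2}\omega|R|+t^{-1}\omega^{1/2}W_{\rm ac}+\Upsilon\big),\label{Hpm}\\
H_0&=\rho_x\sum_kV_ka_k+O\big(t^{-1}\omega^{1/2}W_{\rm ac}+\Upsilon\big),\label{H0}
\end{align}
where $V_k(\rho)=\av{\xi_1e_k\pa_\rho\varphi_0}+2\av{\varphi_0Q(g_0,e_k)}$.

The key cancellation is $V_0=0$. Differentiating $Lg_0=\xi_1e_0$ in $\rho$ gives $2Q(e_0,g_0)=\xi_1\pa_\rho e_0-L\pa_\rho g_0$. So, by \eqref{dual} and \eqref{g0},
\[
V_0=\pa_\rho\av{\xi_1\varphi_0e_0}-\av{\xi_1\ell_0\pa_\rho g_0}=-D'+D'=0 .
\]

Let $\Pi=\exp(N\int_0^\eta\omega^{1/2})$, and take the weights $w_0=1$ and $w_\pm=\rho\mp\kappa_0\Pi$. Since $(c\rho)_x=\frac12c\rho_x$,
\begin{align*}
&\tfrac12(cw_+)_xu_+^2-\tfrac12(cw_-)_xu_-^2-\frac{c\rho_x}{4\rho}(u_+-u_-)(w_+u_++w_-u_-)\\
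&\qquad=-\frac{\kappa_0}2(c\Pi)_x(u_+^2+u_-^2)+\kappa_0\frac{c\rho_x\Pi}{4\rho}(u_+-u_-)^2\le-c_0t^{-1/2}\omega^{1/2}(u_+^2+u_-^2)
\end{align*}
once $N$ is large. We fix such an $N$, and then $\kappa_0>0$ so small that $w_\pm\ge\rho/2$. Set
\[
E_0=\frac12\sum_j\int w_ju_j^2\,dx .
\]
Multiply \eqref{u} by $w_ju_j$, sum over $j$ and integrate. The transport terms and the first term of \eqref{Hpm} give the quadratic form above. The other terms are as follows.

{\it Diffusion.} We have $\pa_x(w_ju_j)=w_ja_j+O(|R_x|+t^{-1/2}|R|+t^{-1/2}\omega^{1/2}W_{\rm ac})$. Hence
\[
-\sum_j\int(d_ja_j-y_j)\pa_x(w_ju_j)\,dx\le-c_0\|r\|^2+C\cD_1+o(1)\cD_0 .
\]

{\it Time derivative of the weights.} We have $|\pa_tw_\pm|\lesssim t^{-1}|\eta|\omega^{1/2}\lesssim t^{-3/4}\omega^{1/2}+t^{-5/4}$. This contributes $o(1)(\cD_0+\cD_1+E/t)$.

{\it Localized terms.} We use $\|\omega^{1/4}W_{\rm ac}\|\le t^{1/4}\cD_0^{1/2}$ and $|u_\pm|\lesssim W_{\rm ac}+|R|$. The first two errors in \eqref{Hpm} then contribute $o(1)(\cD_0+\cD_1)$. In \eqref{H0}, replace $a_\pm$ by $\pa_xW_\pm$ using \eqref{dl}, and integrate by parts. All terms of \eqref{H0} other than $\Upsilon$ then contribute at most
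\[
C\int W_{\rm ac}\big(t^{-1}\omega^{1/2}|u_0|+t^{-1/2}\omega|\pa_xu_0|\big)dx\lesssim t^{-1/4}\cD_0^{1/2}(E/t+\cD_0+\cD_1)^{1/2}.
\]

{\it The term $\Upsilon$.} We have $\|u_j\|^2\lesssim E$, and $\|u_j\|_{L^\infty}^2\lesssim\delta$ by \eqref{sup}. So
\[
\int|u_j|\Upsilon\,dx\lesssim(E/t)^{1/2}\big(T^{-1/4}\|R\|+\cD_1^{1/2}\big)+\sqrt\delta\,\|R\|^2+E^{1/2}\mu .
\]

Collecting these bounds, and using $\cD_1=o(1)\,t\cD_1$, we obtain
\begin{equation}\label{low}
E_0'+c_0\cD_0\le o(1)(t\cD_1+E/t)+CE^{1/2}\mu .
\end{equation}

\subsection{Higher order estimate}

Put $\Lambda^2=\cD_0/t+\mu^2$. We write ${\rm Err}$ for any quantity bounded by
\[
o(1)\cD_1+C\Lambda(\Lambda+\cD_1^{1/2}).
\]
Thus $t^{-1}\|R\|_\nu^2={\rm Err}$. We have $|R||R|_\nu\lesssim|r|^2+|R||R^\perp|_\nu$, and by \eqref{apriori}
\[
\|r\|_{L^4}^4\lesssim\|r\|^3\|r_x\|\lesssim\delta t^{-1/2}\|r\|\|R_x\| .
\]
Also $\pa_x(R^\perp)=(R_x)^\perp+O(t^{-1/2}|R|)$ in the norm $|\cdot|_\nu$. Together with \eqref{sup}, these give
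\begin{equation}\label{nl}
\int|R|^2|R|_\nu^2\,dx\le o(1)(\cD_1+\Lambda^2),\qquad\sup_x|R|_\nu\lesssim o(1)+\cD_1^{1/2}+\Lambda .
\end{equation}

{\it Estimate of $R$.} By \eqref{R},
\[
\frac d{dt}\int\theta|R|^2dx=\int\av{R^2\,\cT(\theta/\cM)}dx+2\int\theta\,(LR+\Gamma+S,R)\,dx .
\]
By \eqref{b}, the term with $L$ is at most $-c_0\|R^\perp\|_\nu^2+{\rm Err}$. By \eqref{a} and \eqref{nl}, the term with $\Gamma$ is ${\rm Err}$. For the term with $S$, write $\theta\bP_0R/M=\psi\cdot J(\rho)r$ with a smooth matrix $J$. By \eqref{d} this term equals
\[
2\int\bS_x\cdot Jr\,dx+{\rm Err},
\]
and it is ${\rm Err}$ after an integration by parts.

The function $\cM\,\cT(\theta/\cM)$ is both $O(t^{-1/4})$ and $O(t^{-1/2}(1+|\xi|)^3)$. So the parts of the first integral that contain $R^\perp$ are ${\rm Err}$. Since $M(1-q)\le M_*/t$,
\[
M^2\cT(\theta/\cM)=-\frac{\theta\rho_x}\rho\,\xi_1\Big(\frac72-\frac{|\xi|^2}{2\theta}\Big)M+O\big(t^{-1}(1+|\xi|)^3M_*\big).
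\]
Let $m=\av{\xi_1R}$. Then $\bP_0R=\frac mp\xi_1M+a_0e_0+(a_++a_-)\frac{|\xi|^2}{3\theta}M$. The Gaussian moments are
\[
\Big\langle\xi_1^2\Big(\frac72-\frac{|\xi|^2}{2\theta}\Big)e_0\Big\rangle=\frac52\theta,\qquad\Big\langle\xi_1^2\Big(\frac72-\frac{|\xi|^2}{2\theta}\Big)|\xi|^2M\Big\rangle=0 .
\]
Therefore
\begin{equation}\label{L2a}
\frac d{dt}\int\theta|R|^2dx+c_0\|R^\perp\|_\nu^2\le-\int\frac{5\theta\rho_x}{\rho^2}\,m\,a_0\,dx+{\rm Err}.
\end{equation}

The remaining integral has a coefficient of size $t^{-1/2}$ and must be cancelled. It reflects the displacement of the layer by sound. Let $q_1=\av{\frac12\xi_1|\xi|^2R^\perp}$. By \eqref{W},
\[
\pa_t\bW_3=-\tfrac52\theta m-q_1+\bS_3,\qquad\pa_ta_0=-\frac{\rho_x}\rho m+\frac2{5\theta}\pa_xq_1+\bl_0\cdot\bS_x+O(t^{-1}|r|).
\]
Define
\[
\mathcal C=\int\Big(-\frac{2\rho_x}{\rho^2}\bW_3a_0+\frac{2\rho_x^2}{5p\rho^2}\bW_3^2\Big)dx .
\]
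Adding $\mathcal C$ to the energy amounts to replacing $a_0$ by the good unknown $\pa_xW_0$. In $\mathcal C'$ the two terms in $\rho_x^2\bW_3m$ cancel. We integrate the terms with $\pa_xq_1$ and $\bS_x$ by parts, and use $|\bW_3|\lesssim W_{\rm ac}$. This shows that $\mathcal C'-\int5\theta\rho^{-2}\rho_xma_0\,dx$ is bounded by
\[
C\int X\,(X+|R^\perp|+|\bS|)\,dx,\qquad X=t^{-1/2}|r|+t^{-1}\omega^{1/2}W_{\rm ac}.
\]
As $\|X\|\lesssim\Lambda$, we conclude from \eqref{L2a} that
\begin{equation}\label{L2}
\frac d{dt}\Big(\int\theta|R|^2dx+\mathcal C\Big)+c_0\|R^\perp\|_\nu^2\le{\rm Err}.
\end{equation}

{\it Estimate of $R_x$.} We have $\cT R_x=LR_x+2Q(M_x,R)+\Gamma_x+S_x$. Take the product with $R_x$ and use \eqref{b}, \eqref{c} and \eqref{tri}. The linear error terms are bounded by
\[
o(1)\cD_1+C(t^{-1/2}\|R\|_\nu+\mu)\cD_1^{1/2}.
\]
The nonlinear term is bounded by $C\int(|R|_\nu|R_x|+|R||R_x|_\nu)|R_x|_\nu dx$. It is ${\rm Err}$ by \eqref{sup}, \eqref{nl} and $\|R_x\|=o(1)$. Hence
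\begin{equation}\label{H1}
\frac d{dt}\|R_x\|^2+c_0\|(R_x)^\perp\|_\nu^2\le{\rm Err}.
\end{equation}

{\it Macroscopic dissipation.} Test \eqref{R} with $\ell_j$ and with $\varphi_j$. By \eqref{dual},
\begin{align*}
(\pa_t+\lambda_j\pa_x)a_j&=O\big(|(R_x)^\perp|+t^{-1/2}|R|+|S|\big),\\
(\pa_t+\lambda_j\pa_x)z_j&=d_j\pa_xa_j+O\big(|R^\perp|+|(R_x)^\perp|+t^{-1/2}|R|+|R|^2+|S|\big).
\end{align*}
Moreover $\pa_xz_j=O(|R_x|+t^{-1/2}|R|)$, and
\[
\frac d{dt}\int z_j\pa_xa_j\,dx=\int\big\{\pa_xa_j\,(\pa_t+\lambda_j\pa_x)z_j-\pa_xz_j\,(\pa_t+\lambda_j\pa_x)a_j\big\}dx .
\]
Since $\|R_x\|_\nu^2\lesssim\sum_j\|\pa_xa_j\|^2+\|(R_x)^\perp\|_\nu^2+t^{-1}\|R\|^2$, we obtain
\begin{equation}\label{mac}
-\frac d{dt}\sum_j\int z_j\pa_xa_j\,dx+c_0\|R_x\|_\nu^2\le C\|R^\perp\|_\nu^2+C\|(R_x)^\perp\|_\nu^2+{\rm Err}.
\end{equation}

For a small fixed $\kappa_1>0$ put
\[
E_1=\int\theta|R|^2dx+\mathcal C+\|R_x\|^2-\kappa_1\sum_j\int z_j\pa_xa_j\,dx .
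\]
Then
\begin{equation}\label{equiv}
c_0(\|R\|^2+\|R_x\|^2)-Ct^{-1}\|\bW\|^2\le E_1\lesssim\min(E/t,\ \cD_0+\cD_1).
\end{equation}
By \eqref{L2}--\eqref{mac} and the Cauchy inequality, $E_1'+c_0\cD_1\lesssim\Lambda^2$. With \eqref{equiv}, this gives
\begin{equation}\label{high}
(tE_1)'+c_0t\cD_1\le C\cD_0+Ct\mu^2 .
\end{equation}

\section{The proofs of Theorems \ref{stab} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{stab}]
Local existence is obtained in the usual way from the scheme
\[
\cT F^{n+1}+\nu[F^n]F^{n+1}=Q^+(F^n,F^n),\qquad F^0=M,
\]
where $Q(F,F)=Q^+(F,F)-\nu[F]F$. The scheme preserves nonnegativity. When $R^n$ is small in $H^1_xL^2_\xi(M_*^{-1})$, we have $\nu[F^n]\gtrsim\nu$. By \eqref{Grad} and \eqref{tri}, $\mathcal K$ is the sum of a bounded operator on $L^2(M_*^{-1})$ and one of arbitrarily small norm from $L^2(\nu M_*^{-1})$ to $L^2(\nu^{-1}M_*^{-1})$. All other terms are small by \eqref{tri}. So, for $R$ small in $H^1_xL^2_\xi(M_*^{-1})$, the scheme converges on a time interval of fixed length. The same estimates give uniqueness. By \eqref{sup}, \eqref{apriori} ensures the required smallness.

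Let $\tilde E=E_0+\kappa_2tE_1$ with $\kappa_2>0$ small and fixed. We have $E_0\ge c_0\|\bW\|^2-C\|R\|^2$. So \eqref{equiv} gives $\tilde E\sim E$ for large $T$. Add \eqref{low} to $\kappa_2$ times \eqref{high}, and then take $\delta$ small and $T$ large. As long as \eqref{apriori} holds,
\[
\tilde E'\le\frac{\tilde E}{4t}+Ct\mu^2 .
\]
The function $t^{3/2}\mu(t)^2$ is increasing. Therefore
\[
t^{1/4}\int_T^t\tau^{3/4}\mu(\tau)^2d\tau\le4t^2\mu(t)^2,
\]
and Gronwall's inequality gives \eqref{E}. Since $t^2\mu^2\le T^{-2}\sqrt t$, we get $E(t)\le C(\delta_1+T^{-2})\sqrt t$. This is at most $\frac\delta2\sqrt t$ for small $\delta_1$ and large $T$. A continuity argument completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $F^a(T)$ may be negative for large $\xi$, so we modify it. Choose bounded functions $\Theta_i(\xi)$, $i=1,2,3$, supported in the unit ball and even in $\xi_2,\xi_3$, with $\av{\psi_i\Theta_k}=\delta_{ik}$. At $t=T$ put
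\[
\tilde F=\mathbf 1_{\{|\xi|^2>N\ln T\}}(F^a-M),\qquad R(T)=-\tilde F+\sum_i\av{\psi_i\tilde F}\Theta_i .
\]
Then $r(T)=0$, and we take $\bW(T)=0$. By \eqref{G}, $\|R(T)\|+\|R_x(T)\|\le T^{-2}$ for a large fixed $N$. So $E(T)\le T^{-3}$.

For $|\xi|^2>N\ln T$ we have $F(T)=M$. For the other $\xi$, use $F^a-M=O(T^{-1/2}M^s)$ with $s$ so close to $1$ that $M^{s-1}\lesssim T^{1/4}$ there. This gives $F(T)\ge M/2$ for large $T$. Thus Theorem \ref{stab} applies.

Since $t^2\mu^2\gtrsim(t/T)^{1/2}T^{-3}$, \eqref{E} reduces to $E\lesssim t^2\mu^2$. By \eqref{sup},
\[
\sup_x|R|_*\lesssim t^{1/2}\mu(t)\lesssim\min\big(T^{-3/2},\ t^{1/2}T^{-5/2}\big).
\]
By \eqref{G}, $|\Sigma|_*\lesssim T^{-3/2}$ and $|F_1+G-\bar M|_*\lesssim\omega^{1/2}$. Returning to the original variables, we obtain \eqref{upper}.

For $t\le AT$ we have $|R|_*\le C_AT^{-2}$. For $\pm x>0$ we have
\[
|\Sigma-\phi_\pm e_\pm(\rho_\pm)|_*\lesssim\omega^{1/2}+T^{-5/2}.
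\]
So \eqref{sound} follows from \eqref{phi}. Finally, with $t_0=\ve^{-1}|\ln\ve|^{-2}$, $t\le t_0$ and $|x|\ge h$, the Gaussian in \eqref{upper} is at most $e^{-c_0h^2|\ln\ve|^2/2}$. This gives \eqref{cube}.
\end{proof}

The claim in the first Remark follows as well. By \eqref{G} and \eqref{E},
\[
\int_T^{2T}\!\!\int|F-F_1|_*^2\,dx\,dt\lesssim1+E(T),
\]
while the scaled form of the right side of \eqref{NS} is $\delta\sqrt T$.

\section{The proofs of Theorem \ref{lower} and Proposition \ref{Kne0}}

\begin{proof}[Proof of Theorem \ref{lower}]
Divide $x$, $t$ and $h$ by $\ve$, and let $T=t_0/\ve$. Then $\rho=\varrho(x/\sqrt T,t/T)$ and $\delta^{-1}\sqrt T\le h\le\delta T$. In particular $\sqrt T\ge\delta^{-2}$. With $F_1=M+\rho_xg_0$ and $R=F-F_1$, assumption \eqref{NS} reads
\begin{equation}\label{NS2}
\iint|R|_*^2\le\delta\sqrt T,
\end{equation}
where $\iint$ is taken over $|x|<2h$, $0<t<T$. Constants may depend on $\varrho$ but not on $\delta$. Put $\varpi=(1+|x|/\sqrt T)^{-4}$. Then $\rho_x=O(T^{-1/2}\varpi)$ and $\sigma=O(T^{-1}\varpi)$.

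We test the conservation laws with a solution of the adjoint acoustic system. Take $\vartheta(t)=\vartheta_0(t/T)$ with $0\le\vartheta_0\in C_c^\infty(\frac14,\frac34)$ and $\vartheta_0\not\equiv0$. Let $(\bar c,\bar\theta)=(c_\pm,\theta_\pm)$ for $\pm x>0$, and put
\[
Y=\frac{3\bar c}4\big[\vartheta(t-x/\bar c)-\vartheta(t+x/\bar c)\big],\qquad Z=\frac12\big[\vartheta(t-x/\bar c)+\vartheta(t+x/\bar c)\big].
\]
These functions are $C^{1,1}$ across $x=0$, and their derivatives of order $n\le2$ are $O(T^{-n})$. They satisfy $Y_t=-\frac52\bar\theta Z_x$ and $Z_t=-\frac23Y_x$, and
\begin{equation}\label{YZ}
Y_x=-\tfrac32\vartheta'+O(|x|T^{-2}),\qquad Y_t=-\tfrac32x\vartheta''+O(x^2T^{-3}),\qquad Z_x=O(|x|T^{-2}).
\end{equation}
Let $B_1=\frac12\xi_1(|\xi|^2-5\theta)$. Then
\[
\Psi:=\cT\big(\xi_1Y+\tfrac12|\xi|^2Z\big)=BY_x+B_1Z_x+\tfrac52(\theta-\bar\theta)\xi_1Z_x .
\]
Let $\zeta=\zeta(x/h)$ be a smooth cut-off, equal to $1$ for $|x|\le h$ and supported in $|x|<2h$. For small $\delta$, $\zeta Y$ and $\zeta Z$ are compactly supported in the domain. Both $F$ and $\bar M$ satisfy the conservation laws of momentum and energy. Hence
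\begin{equation}\label{I}
I:=\iint\zeta\av{(F-\bar M)\Psi}\qquad\text{satisfies}\qquad|I|\lesssim\frac1h\iint_{h<|x|<2h}|F-\bar M|_* .
\end{equation}

We now evaluate $I$. Every centered Maxwellian is orthogonal to $\Psi$, and $\av{g_0\Psi}=-DY_t$ by \eqref{g0}. Put
\[
\Xi=\varphi_BY_x+M^{-1}L^{-1}(B_1M)\,Z_x .
\]
Then $\av{R(BY_x+B_1Z_x)}=\av{\Xi\,LR}$, and the equation gives
\[
LR=\cT R+\cN(F_1)-2\rho_xQ(g_0,R)-Q(R,R).
\]
We move $\cT$ onto $\zeta\Xi$. By \eqref{weak} and \eqref{NS2}, all terms of $I$ that contain $R$ are bounded by
\[
C\iint\Big\{\Big(\frac1{Th}+T^{-3/2}\varpi\Big)|R|_*+\frac1T|R|_*^2\Big\}\lesssim\sqrt\delta\,T^{-1/2}.
\]
By \eqref{N1} and parity, $\av{\Xi\,\cN(F_1)}=\sigma Y_x+O(T^{-1}\varpi|Z_x|)$. Therefore
\[
I=\iint\zeta(\sigma Y_x-D\rho_xY_t)+O(\sqrt\delta\,T^{-1/2}).
\]
Inserting \eqref{YZ} costs $O(T^{-1})$, and removing $\zeta$ afterwards costs $O(\delta^2T^{-1/2})$. Use $(D\rho_x)_t=(D\rho_t)_x$ and \eqref{excess}. Up to an error $O(\sqrt\delta\,T^{-1/2})$, $I$ equals
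\[
\frac32\int_0^T\!\!\int_{\mathbb R}(xD\rho_x\vartheta''-\sigma\vartheta')\,dx\,dt=\frac32\int_0^T\vartheta'\int_{\mathbb R}(D\rho_t-\sigma)\,dx\,dt=-\frac K{\sqrt T}\int_0^1\vartheta_0\,\mathcal J'(\tau)\,d\tau ,
\]
where $\mathcal J(\tau)=\int\varrho u^2dy$ and $u=-D\varrho_y/\varrho$.

The momentum $m=\varrho u$ satisfies $\varrho_\tau=-m_y$ and $m_\tau=(Dm_y)_y$. Hence
\[
\mathcal J'=\int(2um_\tau+u^2m_y)\,dy=-2\int u_y(Dm_y+um)\,dy=-2\int\varrho D\,u_y^2\,dy<0 .
\]
The inequality is strict because $u$ decays at infinity and is not identically zero. So $|I|\gtrsim T^{-1/2}$ when $\delta$ is small, and \eqref{I} gives the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Kne0}]
Let $\gamma=0$. Since $B$ is a harmonic polynomial of degree two, averaging over $\Omega$ gives
\[
\int b\,[B(\xi')+B(\xi_*')-B(\xi)-B(\xi_*)]\,d\Omega=-\lambda B(\xi-\xi_*)
\]
for some $\lambda>0$. Hence $\av{BQ(h,h)}=-\lambda\big(\av h\av{Bh}-B(\av{\xi h})\big)$. It follows that $\varphi_B=-B/(\lambda\rho)$ and, by \eqref{g0},
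\[
\av{\varphi_BQ(g_0,g_0)}=-\frac{2D^2}{3\rho}.
\]
Since $g_0$ is $\xi_1$ times a radial function, $\av{\xi_1Bg_0}=\frac4{15}\av{\xi_1|\xi|^2g_0}=0$. Finally, $D$ is proportional to $\rho^{-2}$, so $-DD'=2D^2/\rho$. Thus $K=\frac32(2-\frac23)=2$.

Now fix $b$. The bilinear map $(1+|\xi|)^{-\gamma}Q$ on $X_\beta$ is analytic in $\gamma$ in a complex neighborhood of $[0,1]$. So $(1+|\xi|)^{-\gamma}(L-\bP_0)$ is jointly analytic in $(\gamma,\rho)$, and it is invertible for $\gamma\in[0,1]$ by the proof of Lemma \ref{Y}. Therefore $g_0$, $M\varphi_B$ and their $\rho$-derivatives are analytic in $\gamma$ with values in $X_\beta$. As $\beta>1/(4\theta)$, the integrals in \eqref{K} converge, and $K$ is analytic near $[0,1]$. It does not vanish at $\gamma=0$, so it has finitely many zeros in $[0,1]$.
\end{proof}

\end{document}
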